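\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\om}{\omega}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\RAT}{\mathrm{RAT}}
\newcommand{\CRAT}{\mathrm{CRAT}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\te}{\mathtt{e}}
\newcommand{\tla}{\twoheadleftarrow}

\title{On the Accepting Power of Multitape B\"uchi Automata\\
under Complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Finkel proved that $2$-tape B\"uchi automata reach the same Borel ranks and
Wadge degrees as B\"uchi Turing machines. We ask how much of this power remains
when the complement of the relation has to be rational too. With three or more
tapes, the Borel ranks of such relations are exactly the non null recursive
ordinals. With four or more tapes, their Wadge degrees are exactly those of the
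hyperarithmetical sets. With two tapes, they include a $\bS^0_n$-complete and a
$\bP^0_n$-complete relation for every integer $n\geq 1$.
\end{abstract}

\noindent{\small{\bf Keywords:} multitape B\"uchi automata; infinitary rational
relations; complementation; Borel hierarchy; Wadge degrees; hyperarithmetical
sets.}

\section{Introduction}

The $\om$-languages of B\"uchi automata \cite{bu} are closed under
complementation, and McNaughton's theorem \cite{mcn} places them all in the
class $\mathbf{\Delta}^0_3$. Automata with several tapes and independent heads,
which accept the infinitary rational relations \cite{gn}, behave very
differently. Answering questions of Simonnet \cite{sim} and of Lescow and Thomas
\cite{lt}, Finkel showed that two tapes give complete sets at every recursive
level of the Borel hierarchy \cite{stacs}, and indeed all Wadge degrees of
effective analytic sets \cite{wadge}. Rational relations are not closed under
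complementation, and it is $\Pi^1_2$-complete to decide whether a given one has
a rational complement \cite{high}.

Call a rational relation \emph{complementable} if its complement is rational.
There are reasons to expect such relations to be simple. Synchronous and
deterministic relations, the usual examples, are in $\mathbf{\Delta}^0_3$. For
infinite trees the corresponding collapse is a theorem of Rabin \cite{rab}:
B\"uchi tree automata accept non Borel sets, but if they accept a language and
its complement, then that language is weakly definable, hence of finite Borel
rank. Moreover the construction of \cite{stacs} is one-sided. It accepts every
input that is not a correct code. Its complement therefore contains no
ultimately periodic pair, whereas every nonempty rational relation contains one.
We know of no earlier complementable relation beyond the third Borel level.

The only evident upper bound is that a complementable relation is $\Delta^1_1$,
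that is, hyperarithmetical. We prove that this bound is sharp.
\begin{itemize}
\item For $k\geq 3$, the Borel ranks of complementable $k$-ary relations are
exactly the non null recursive ordinals, and each of these levels has complete
relations (Theorem~\ref{three}).
\item For $k\geq 4$, the Wadge degrees of complementable $k$-ary relations are
exactly those of the $\Delta^1_1$ sets (Theorem~\ref{four}).
\item For $k=2$, there are complete complementable relations at every finite
level (Theorem~\ref{two}).
\end{itemize}
So, up to Wadge equivalence, the hyperarithmetical sets are precisely the sets
that finite multitape automata accept together with their complements. For two
tapes our answer is partial: we do not know whether an infinite rank occurs.

The difficulty is that an automaton which stores a number in the offset between
two heads cannot verify that the two tapes agree. On a corrupted input, the
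automata for a set and for its complement may then both accept, or both reject.
With three tapes we let each automaton verify the agreement on which the other
one relies. With two tapes we arrange instead that the two automata interpret
every corrupted input in the same way.

We use several known techniques. Passing a counter between two heads, and
padding an input to obtain real time machines, come from Finkel
\cite{stacs,mscs}. The coding of counters by prime powers is Minsky's
\cite{min}, and multihead automata go back to Rosenberg \cite{ros}. Erasers are
due to Duparc \cite{dup}, and were used for context free $\om$-languages in
\cite{cf}.

Sections 2 and 3 fix the automata and the topological notions. Section 4 treats
three and four tapes, and Section 5 treats two tapes.

\section{Multitape automata and counter automata}

Alphabets are finite. For an $\om$-word $x=x(1)x(2)\ldots$ we write $x[n]$ for
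its prefix of length $n$. The set of $\om$-words with prefix $u$ is $[u]$, the
complement of a set $V$ is $V^-$, and $2^\om=\{0,1\}^\om$.

\begin{definition}
A $k$-tape B\"uchi automaton $\mathcal{T}$ is a finite automaton whose
transitions are labelled by $k$-tuples of finite words. It accepts the set
$R(\mathcal{T})$ of $k$-tuples of $\om$-words that label a path starting in the
initial state and visiting an accepting state infinitely often. The relations
$R(\mathcal{T})$ form the class $\RAT_k$, and
$$\CRAT_k=\{R\in\RAT_k \mid R^-\in\RAT_k\}.$$
\end{definition}

We identify a $k$-ary relation with an $\om$-language over the product alphabet.
The class $\RAT_k$ contains the $\om$-regular languages over that alphabet. It
is closed under finite union and under intersection with products of
$\om$-regular languages. We may assume that a transition reads at most one
letter, and we may impose finitely many B\"uchi conditions at once. A head may
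inspect its next letter, by guessing it and checking the guess later. Adding an
unconstrained tape to a relation of $\CRAT_k$ gives a Wadge equivalent relation
of $\CRAT_{k+1}$.

\begin{definition}
A set $K\subseteq\Gamma^\om$ is an \emph{$m$-head language} if, for some
$m$-tape B\"uchi automaton $\mathcal{T}$,
$$K=\{w\in\Gamma^\om\mid (w,\ldots,w)\in R(\mathcal{T})\}.$$
\end{definition}

For fixed $m$ these languages include the $\om$-regular ones. They are closed
under finite union and under intersection with $\om$-regular languages.

A \emph{counter automaton} has a finite control and finitely many counters,
initially zero, and works in real time. Each transition reads one letter, tests
which counters are zero, and changes each counter by $-1$, $0$ or $1$. Only
nonzero counters may be decreased. Acceptance is by a B\"uchi condition.

Assign distinct primes $\pi_1,\ldots,\pi_r$ to the counters, and let $P$ be
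their product. The \emph{code} of the counter values $c_1,\ldots,c_r$ is
$\prod_i\pi_i^{c_i}$. Along a run, $D_n$ denotes the code after $n$ steps, so
that $D_0=1$. The zero tests depend only on the code modulo $P$. Each transition
multiplies the code by a fixed rational number, which is at most $P$.

\section{Borel hierarchy and Wadge degrees}

The spaces $\Gamma^\om$ carry the Cantor topology, and $\bS^0_\alpha$,
$\bP^0_\alpha$ are the Borel classes \cite{kec}. The rank of a Borel set is the
least $\alpha\geq1$ such that it belongs to $\bS^0_\alpha\cup\bP^0_\alpha$. We
write $L\leq_W L'$ if $L=f^{-1}(L')$ for some continuous $f$. The classes of the
associated equivalence $\equiv_W$ are the Wadge degrees. A set is complete for a
class if it belongs to the class and every member of the class reduces to it. We
call a set \emph{simple} if it is a finite Boolean combination of open sets.
Continuous preimages of simple sets are simple.

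We shall use the following classical facts.
\begin{enumerate}
\item[(F1)] A set $L\subseteq 2^\om$ is in the lightface class $\Sigma^1_1$ iff,
for some recursive set $T$ of pairs of finite sequences,
$$x\in L\iff \exists z\in\mathbb{N}^\om\ \forall m\geq 1\ (x[m],z[m])\in T.$$
Every rational relation is $\Sigma^1_1$, so every complementable relation is
$\Delta^1_1$. See \cite{mos,wadge}.
\item[(F2)] Every $\Delta^1_1$ set is Borel of recursive rank. For each non null
recursive $\alpha$ there is a $\bP^0_\alpha$-complete $\Delta^1_1$ subset of
$2^\om$. See \cite{mos} and \cite[Section 3]{mscs}.
\item[(F3)] Wadge's lemma: if $L$ and $L'$ are Borel, then $L\leq_W L'$ or
$L'\leq_W L^-$ \cite{wad,kec}.
\item[(F4)] Every simple set is Wadge equivalent to an $\om$-regular language.
There are $\bP^0_1$-complete and $\bP^0_2$-complete $\om$-regular languages
\cite{wag,sel}.
\end{enumerate}

\section{Topology and complementable relations: three and four tapes}

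The first lemma turns heads into tapes while preserving complementability. In
dimension $k$ we write $\diag(K)=\{(w,\ldots,w)\mid w\in K\}$.

\begin{lemma}\label{heads}
Let $K\subseteq\Gamma^\om$ be an $m$-head language such that $K^-$ is an
$m'$-head language, and let $k=m+m'-1$. There is an open set
$O\subseteq(\Gamma^\om)^k$, disjoint from the diagonal, such that
$O\cup\diag(K)\in\CRAT_k$.
\end{lemma}

\begin{proof}
For a tuple $(x_1,\ldots,x_k)$ outside the diagonal, consider the first position
$n$ at which the $k$ letters are not all equal. Put the tuple in $O$ if
$x_m(n)=\cdots=x_k(n)$, and in $O'$ otherwise. The sets $O$ and $O'$ are open
and $\om$-regular, and they partition the complement of the diagonal.

Let $\mathcal{T}$ and $\mathcal{T}'$ be the automata for $K$ and $K^-$. Define
\begin{align*}
S&=\{(x_1,\ldots,x_k)\mid (x_1,\ldots,x_m)\in R(\mathcal{T}),\ x_m=\cdots=x_k\},\\
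S'&=\{(x_1,\ldots,x_k)\mid x_1=\cdots=x_m,\ (x_m,\ldots,x_k)\in R(\mathcal{T}')\}.
\end{align*}
Both relations are rational: it suffices to move the additional heads together
with head $m$ and compare the letters they read.

On the diagonal, $S$ coincides with $\diag(K)$ and $S'$ with $\diag(K^-)$. A
tuple of $S$ outside the diagonal lies in $O$. A tuple of $S'$ outside the
diagonal lies in $O'$, because its first $m$ components agree, so that the first
disagreement occurs among $x_m,\ldots,x_k$. Hence $O\cup\diag(K)=O\cup S$, and
its complement is $O'\cup S'$. \qed
\end{proof}

We next simulate counters with two heads. Let $\Theta$ be an alphabet and let
$\tc\notin\Theta$. For $\sigma\in\Theta^\om$ and a sequence $g=(g_n)_{n\geq1}$
of natural numbers, put
$$\langle\sigma,g\rangle=\sigma(1)\,\tc^{g_1}\,\sigma(2)\,\tc^{g_2}\,
\sigma(3)\,\tc^{g_3}\ldots$$
The factor $\sigma(n)\tc^{g_n}$ is the $n$-th \emph{segment}. These words form
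the $\om$-regular language $(\Theta\tc^\star)^\om$.

Suppose that some transitions of a counter automaton are \emph{marked}, and that
no run takes two marked transitions in succession. A run \emph{respects} $g$ if
$D_n\leq g_n$ at each unmarked step $n\geq 1$, and $D_n>g_n$ at each marked step
$n$.

\begin{lemma}\label{sim}
Let $\mathcal{M}$ be such an automaton and let $Q$ be a set of its states. The
following are $2$-head languages:
\begin{enumerate}
\item[(a)] the set of $\langle\sigma,g\rangle$ such that $\mathcal{M}$ has an
accepting run on $\sigma$ that respects $g$;
\item[(b)] the set of $\langle\sigma,g\rangle$ such that $\mathcal{M}$ has a
finite run on a prefix of $\sigma$ that respects $g$ and ends in $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a leading head and a trailing head, and keep the state of $\mathcal{M}$
in the finite control. After each unmarked step $n$, the trailing head will have
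just read $\sigma(n)$, and the leading head will have just read
$\sigma(n)\tc^{D_n}$.

From this position, move both heads at the same speed until the leading head
reaches the end of segment $n$. Exactly $D_n$ letters of that segment are now
left for the trailing head. As it reads them, it produces one \emph{token} for
each. We thus have a stream of $D_n$ tokens, with the leading head at the end of
segment $n$. For $n=0$ the finite control produces the single token.

To simulate step $n+1$, the leading head reads $\sigma(n+1)$, and we guess a
transition, with multiplier $u/v$ in lowest terms. The stream is sent through a
\emph{converter}, which counts the incoming tokens modulo $P$ and emits $u$
tokens for every $v$ it receives. When the stream ends, this count allows us to
check the zero tests of the transition. If they hold, then $v$ divides $D_n$ and
exactly $D_{n+1}$ tokens have been emitted.

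If the transition is unmarked, each emitted token moves the leading head over
one letter $\tc$. This is possible iff $D_{n+1}\leq g_{n+1}$. When the stream
has ended, the trailing head reads $\sigma(n+1)$, and the heads are in the
required position.

If the transition is marked, the emitted tokens move the leading head to the end
of segment $n+1$, and we require that at least one token remain. This is
possible iff $D_{n+1}>g_{n+1}$. The remaining $D_{n+1}-g_{n+1}$ tokens are
passed on to step $n+2$. After them, the trailing head reads segment $n+1$ and
sends one further token to step $n+2$ for each of its $g_{n+1}$ letters $\tc$.
Step $n+2$ therefore receives a stream of $D_{n+1}$ tokens, starting when the
leading head is at the end of segment $n+1$. That step is unmarked and is
simulated as above.

Tokens are used as soon as they are produced, and at most two converters are
active at a time. So a finite control suffices. For (a) we use the B\"uchi
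condition of $\mathcal{M}$. For (b) we stop simulating once a state of $Q$ has
been reached and the checks for that step are complete. We then only verify that
the word belongs to $(\Theta\tc^\star)^\om$. \qed
\end{proof}

We now need a coding of $2^\om$ on which counters may grow as slowly as we wish.
Let $\Theta=\{0,1,\te,\#\}$. For $x\in2^\om$, let $\nu_j$ be the integer with
binary expansion $1x(1)\ldots x(j)$, so that $\nu_0=1$. Put
$$\theta(x)=\prod_{j\geq1}\Big(x(j)\;\te^{\nu_j}\#\,\te^{\nu_{j-1}}\#\cdots
\te^{\nu_0}\#\Big).$$
The map $\theta$ is continuous and injective. We call a maximal factor of
letters $\te$ a \emph{group}. Each $\nu_m$ is the length of infinitely many
groups of $\theta(x)$.

\begin{lemma}\label{slow}
There is a deterministic complete counter automaton $\mathcal{E}$, with a sink
state $\bot$, whose run on $\sigma$ avoids $\bot$ iff $\sigma\in\theta(2^\om)$.

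Moreover, for each $\Sigma^1_1$ set $L\subseteq2^\om$ there is a counter
automaton $\mathcal{M}_L$ with the following properties.
\begin{enumerate}
\item[(a)] It accepts $\theta(x)$ iff $x\in L$.
\item[(b)] Along every accepting run, $D_n\to\infty$.
\item[(c)] If $x\in L$, and $f(n)\geq1$ tends to infinity, then some accepting
run on $\theta(x)$ satisfies $D_n\leq f(n)$ for all $n\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
When $\mathcal{E}$ reads $x(j)$, it has $\nu_{j-1}$ in a counter (in its control
if $j=1$). Emptying this counter at half speed, it checks that the next group
has length $2\nu_{j-1}+x(j)$. It saves this length for the next value of $j$.
While reading any group of length $\ell$, it also stores $\lfloor\ell/2\rfloor$,
and it compares this number with the length of the following group. It does so
until it has read a group of length $1$. Every deviation, including an infinite
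group, is detected after finitely many letters and leads to $\bot$.

Let $T$ be as in (F1). The automaton $\mathcal{M}_L$ works in rounds
$m=1,2,\ldots$ Before each round it may wait for any number of letters, leaving
its counters unchanged. It begins the round by copying the length of one group
into a counter. It then ignores the input letters, and uses each of them for one
step of a counter machine computation. This computation checks that the copied
number has $m+1$ binary digits. On the input $\theta(x)$ that number is then
$\nu_m$, which determines $x[m]$. The computation next guesses $z(m)$, appends
it to the stored sequence $z[m-1]$, and checks that $(x[m],z[m])\in T$. The
round ends in an accepting state, with the increment of a special counter that
is never decreased. This gives (a) and (b).

For (c), fix a witness $z$ and fix the computation made in each round. The codes
occurring in round $m$, and in the waiting period after it, have a bound $B_m$
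which does not depend on the times at which the rounds begin. Begin round $m$ at
a group of length $\nu_m$ which is so late that $f(n)\geq B_m$ from then on.
Before the first round the code is $1$. \qed
\end{proof}

\begin{theorem}\label{three}
Let $k\geq3$. For every non null ordinal $\alpha<\om_1^{\mathrm{CK}}$, the class
$\CRAT_k$ contains a $\bS^0_\alpha$-complete and a $\bP^0_\alpha$-complete
relation. The Borel ranks of its members are exactly the non null recursive
ordinals.
\end{theorem}

\begin{proof}
The upper bound on the ranks follows from (F1) and (F2). Since $\CRAT_k$ is
closed under complementation, it suffices to find a $\bP^0_\alpha$-complete
relation in $\CRAT_3$. By (F4) we may assume that $\alpha\geq3$. Let
$L\subseteq 2^\om$ be a $\bP^0_\alpha$-complete $\Delta^1_1$ set.

Assign distinct odd primes to the counters of $\mathcal{E}$, $\mathcal{M}_L$ and
$\mathcal{M}_{L^-}$. Let $E_n$ be the code of $\mathcal{E}$ after reading
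$\sigma[n]$. Define
\begin{align*}
C&=\{\langle\sigma,g\rangle\mid \sigma\in\theta(2^\om),\ \ g_n\geq E_n
\text{ for all }n,\ \ g_n/E_n\to\infty\},\\
K_L&=\{\langle\theta(x),g\rangle\in C\mid x\in L\}.
\end{align*}

\emph{The sets $K_L$ and $K_{L^-}$ are $2$-head languages.} Run $\mathcal{E}$
and $\mathcal{M}_L$ in parallel, forbidding $\bot$ and marking no transition.
The code of this product is $E_nD_n$, where $D_n$ is the code of
$\mathcal{M}_L$. If an accepting run respects $g$, then
$\langle\sigma,g\rangle\in K_L$ by Lemma~\ref{slow}(a),(b). The converse follows
from Lemma~\ref{slow}(c) with $f(n)=g_n/E_n$. Now apply Lemma~\ref{sim}(a). The
same argument applies to $L^-$, which is also $\Sigma^1_1$.

\emph{The set $C^-$ is a $2$-head language.} It is the union of the following
three sets:
\begin{itemize}
\item the $\om$-regular set $C_0$ of words outside $(\Theta\tc^\star)^\om$;
\item the set $C_1$ of words $\langle\sigma,g\rangle$ such that, at some step
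$n$, either $\mathcal{E}$ reaches $\bot$ or $g_n<E_n$;
\item the set $C_2$ of the remaining words $\langle\sigma,g\rangle$ such that
$\liminf g_n/E_n<\infty$.
\end{itemize}
For $C_1$, simulate $\mathcal{E}$ by unmarked transitions, and stop either on
entering $\bot$ or after taking a marked copy of a transition of $\mathcal{E}$.
A stopping run that respects $g$ witnesses membership in $C_1$. Conversely, the
least $n$ as in the definition of $C_1$ gives such a run. So
Lemma~\ref{sim}(b) applies.

For $C_2$, simulate $\mathcal{E}$ with one additional counter, which is given
the prime $2$. During a finite first phase this counter may be incremented, and
it reaches some value $j\geq0$. Afterwards it keeps the value $j$, except at
isolated marked steps, where it has the value $j+1$. Accept if infinitely many
steps are marked. If such a run respects $g$, then $g_n<2^{j+1}E_n$ infinitely
often, so the word is outside $C$.

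Conversely, let the word be in $C_2$. There is a largest $j\geq0$ such that
$g_n\geq2^jE_n$ for all large $n$. Keep the additional counter at zero until
this inequality holds for good, and then raise it to $j$. Mark infinitely many
later steps $n$, no two of them consecutive, at which $g_n<2^{j+1}E_n$. This run
respects $g$. Thus Lemma~\ref{sim}(a) gives a $2$-head language lying between
$C_2$ and $C^-$, which is enough.

We have shown that $K_L$ and its complement $K_{L^-}\cup C^-$ are both $2$-head
languages. By Lemma~\ref{heads},
$$R=O\cup\diag(K_L)\in\CRAT_3$$
for an open set $O$ disjoint from the diagonal.

It remains to locate $R$. The set $(\Theta\tc^\star)^\om$ is $\bP^0_2$, and on
it $\sigma$, $g_n$ and $E_n$ depend continuously on the word. The conditions
$\sigma\in\theta(2^\om)$ and $g_n\geq E_n$ are closed, and the condition
$g_n/E_n\to\infty$ is $\bP^0_3$. As $\theta$ is a homeomorphism onto its closed
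range, the condition $\sigma\in\theta(L)$ is $\bP^0_\alpha$. Hence $K_L$ and $R$
are $\bP^0_\alpha$. Finally, the word
$w(x)=\langle\theta(x),(nE_n)_{n\geq1}\rangle$ depends continuously on $x$, and
$x\in L$ iff $(w(x),w(x),w(x))\in R$. So $R$ is $\bP^0_\alpha$-complete. \qed
\end{proof}

The limit condition in $C$ is too costly if we want every Wadge degree. A fourth
tape will remove it. We must also know that the open set $O$ is harmless. This
is the purpose of the next lemma, a variant of the argument with Wadge's sum in
\cite{mscs,wadge}.

\begin{lemma}\label{absorb}
Let $L\subseteq2^\om$ be Borel and not simple. Let
$\varepsilon:2^\om\to Y^\om$ be continuous and injective, and let $O$ be an open
set disjoint from its range. Then $R=O\cup\varepsilon(L)$ is Wadge equivalent to
$L$.
\end{lemma}

\begin{proof}
Clearly $L=\varepsilon^{-1}(R)$. For the other direction, let $U$ be the set of
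finite words $u$ such that $L\cap[u]$ is not simple. This is a nonempty tree
without leaves. Let $F$ be the set of its infinite branches. If $u\in U$, then
every simple set $S$ reduces to $u^{-1}L=\{x\mid ux\in L\}$. Indeed, otherwise
(F3) would give $u^{-1}L\leq_W S^-$, and $u^{-1}L$ would be simple.

Let $y\in Y^\om$. If $[y[n]]$ meets $\varepsilon(F)$, let $u_n(y)$ be the
longest word of length at most $n$ that is a prefix of every $x\in F$ with
$\varepsilon(x)\in[y[n]]$. These words belong to $U$ and increase with $n$. If
$y=\varepsilon(x)$ with $x\in F$, they converge to $x$, and we put $f(y)=x$.

Otherwise there is a least $n\geq1$ such that $[y[n]]$ misses the closed set
$\varepsilon(F)$. The clopen set $Z=\varepsilon^{-1}([y[n]])$ is then covered by
finitely many cylinders $[v]$ with $v\notin U$. So $L\cap Z$ is simple. Since
$\varepsilon$ is a homeomorphism onto a closed set, $\varepsilon(L\cap Z)$ is
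simple, and so is $R\cap[y[n]]$. Let $u=u_{n-1}(y)$, and fix a continuous
reduction $\varphi$ of $R\cap[y[n]]$ to $u^{-1}L$. Put $f(y')=u\,\varphi(y')$
for all $y'\in[y[n]]$.

By construction $R=f^{-1}(L)$, and $f$ is continuous outside $\varepsilon(F)$.
If $y\in\varepsilon(F)$, then $f$ maps $[y[n]]$ into $[u_n(y)]$ for every $n$.
So $f$ is continuous at $y$ too. \qed
\end{proof}

\begin{theorem}\label{four}
Let $k\geq4$. A Wadge degree contains a relation of $\CRAT_k$ iff it contains a
$\Delta^1_1$ set.
\end{theorem}

\begin{proof}
One direction is (F1). For the other, let $L$ be $\Delta^1_1$. We may assume
that $L\subseteq2^\om$ and that $k=4$, and by (F4) that $L$ is not simple.

Let $N$ be the product of the primes assigned to $\mathcal{E}$, $\mathcal{M}_L$
and $\mathcal{M}_{L^-}$. Put
$$G=\{\langle\sigma,(N^n)_{n\geq1}\rangle\mid\sigma\in\Theta^\om\},\qquad
h(x)=\langle\theta(x),(N^n)_{n\geq1}\rangle.$$
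We use three counter automata without marked transitions. The first two are the
products of $\mathcal{E}$ with $\mathcal{M}_L$ and with $\mathcal{M}_{L^-}$, in
which $\bot$ is forbidden. The third is $\mathcal{E}$ with $\bot$ as its
accepting state. All their runs respect $(N^n)_{n\geq 1}$. So
Lemma~\ref{sim}(a) gives $2$-head languages $K_1,K_2,K_3$ with
$$K_1\cap G=h(L),\qquad K_2\cap G=h(L^-),\qquad K_3\cap G=G\setminus h(2^\om).$$

The set $G^-$ is a $2$-head language. Indeed, a word lies in it iff it is
outside $(\Theta\tc^\star)^\om$, or $g_1\neq N$, or $g_{n+1}\neq Ng_n$ for some
$n$, which can be guessed. Hence $h(L)^-=G^-\cup K_2\cup K_3$ is a $2$-head
language.

To accept $h(L)=K_1\cap G$, add a third head to the automaton for $K_1$. This
head first reads segment $1$ and checks that $g_1=N$. It then reads a letter of
$\Theta$ whenever the leading head does, and $N$ letters $\tc$ whenever the
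leading head reads one. This succeeds iff $g_{n+1}=Ng_n$ for all $n$. So $h(L)$
is a $3$-head language.

Lemma~\ref{heads} now gives a relation $O\cup\diag(h(L))\in\CRAT_4$. It is Wadge
equivalent to $L$ by Lemma~\ref{absorb}, applied to
$\varepsilon(x)=(h(x),h(x),h(x),h(x))$. \qed
\end{proof}

\begin{remark}
The relations of Theorems~\ref{three} and~\ref{four} built by Lemma~\ref{heads}
are locally constant outside the diagonal. There, membership is decided by a
synchronous automaton at the first disagreement between the tapes.
\end{remark}

\section{Topology and complementable relations: two tapes}

Lemma~\ref{heads} yields only $\om$-regular languages $K$ when $k=2$. We use
instead an operation $R\mapsto R^+$ that can be iterated.

In this section each alphabet has a distinguished subset of \emph{headers}. A
\emph{cell} is a header followed by a finite word without headers. A pair of
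$\om$-words is \emph{well formed} if both are infinite concatenations of cells.
A $2$-tape automaton is \emph{framed} if it always reads headers alternately on
the two tapes, beginning with the first tape. A set $R$ of well formed pairs is
\emph{biframed} if both $R$ and the set of well formed pairs outside $R$ are
accepted by framed automata. The pairs that are not well formed make up an
$\om$-regular set, so biframed relations belong to $\CRAT_2$.

Let $R\subseteq\Sigma^\om\times\Gamma^\om$ be biframed. The alphabets of $R^+$
are $(\Sigma\times\{0,1,2,3\})\cup\{\circ,\$\}$ and $\Gamma\cup\{\$\}$, where
$\circ$ and $\$$ are new letters and $\$$ is the only header. Their cells will
be called \emph{blocks}.

An \emph{item} of the first tape is the letter $\circ$ followed by four cells
over $\Sigma$, written in the colours $0,1,2,3$ in this order. These four cells
are its \emph{variants}. An item of the second tape is a cell over $\Gamma$. A
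well formed pair is \emph{correct} if each of its blocks consists of $\$$
followed by at least one item.

For a correct pair, let $a_t$ and $b_t$ be the numbers of items in block
$t\geq1$ of the first and of the second tape. Put
$$d_t=a_t-b_t,\qquad p_t=\sup_{t'\geq t}\ \sum_{j=t+1}^{t'}d_j\quad(t\geq0).$$
The empty sum is $0$, so $p_t\geq0$. The pair is \emph{tame} if $p_{t-1}<a_t$
for all $t\geq1$.

\begin{lemma}\label{unique}
A sequence $(q_t)_{t\geq0}$ of natural numbers equals $(p_t)_{t\geq 0}$ iff
$q_{t-1}=\max(0,q_t+d_t)$ for all $t\geq1$, and $q_t=0$ infinitely often.
\end{lemma}

\begin{proof}
Suppose that all $p_t$ are finite. The recurrence is immediate. If the supremum
defining $p_t$ is attained at $t'\geq t$, then $p_{t'}=0$. Conversely, if $q$
satisfies the recurrence and $q_T=0$, then downward induction gives
$q_t=\max_{t\leq t'\leq T}\sum_{j=t+1}^{t'}d_j$ for $t\leq T$. Let $T$ tend to
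infinity through the zeros of $q$. \qed
\end{proof}

For a tame pair $(x,y)$, put $s_t=p_{t-1}-p_t-d_t$. Then $s_t\geq 0$, and
$s_t>0$ only if $p_{t-1}=0$. Also
$$b_t=s_t+(a_t-p_{t-1})+p_t.$$
We use this equation to match the items of the two tapes, in increasing order.
In block $t$ of the second tape:
\begin{itemize}
\item the first $s_t$ items are discarded;
\item the next $a_t-p_{t-1}\geq1$ items are matched with the last $a_t-p_{t-1}$
items of block $t$ of the first tape;
\item the last $p_t$ items are matched with the first $p_t$ items of block $t+1$
of the first tape.
\end{itemize}
The first $p_0$ items of the first tape are discarded.

In each matched item of block $t$ of the first tape we select one variant. If
its partner lies in block $t-1$, we select variant $0$. In the first item whose
partner lies in block $t$, we select variant $1$ if $s_t=0$, and variant $2$ if
$s_t>0$. In all later items of the block we select variant $3$.

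Let $\Phi(x,y)\in\Sigma^\om\times\Gamma^\om$ consist of the concatenation of the
selected variants and the concatenation of their partners. This is a well formed
pair. Define
$$R^+=\{(x,y)\mid (x,y)\text{ is correct and tame, and }\Phi(x,y)\in R\}.$$

\begin{lemma}\label{plus}
If $R$ is biframed, then so is $R^+$.
\end{lemma}

\begin{proof}
Relations accepted by framed automata are closed under finite union. The well
formed pairs that are not correct are accepted by reading blocks alternately. It
therefore suffices to prove the two statements below, the first being applied to
both automata for $R$. Correctness is checked during the reading.

\smallskip
\emph{(1) If $\mathcal{A}$ is framed, then some framed automaton accepts the
tame pairs $(x,y)$ with $\Phi(x,y)\in R(\mathcal{A})$.}

We run $\mathcal{A}$ and supply its cells on demand. Since $\mathcal{A}$ is
framed, the demands fall into rounds $i=1,2,\ldots$ In round $i$ it asks for its
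$i$-th cell on the first tape, and then for its $i$-th cell on the second tape.

On a demand for the first tape, we finish the current item, read $\$$ if a new
block begins, and supply a guessed variant of the next item. On a demand for the
second tape, we proceed likewise and supply the next item. Here, after reading
$\$$, we may first discard some items of the new block, though not all of them.
In round $1$ we may do the same on the first tape.

Let $i_t$ and $j_t$ be the rounds in which the $t$-th letter $\$$ is read on the
first and on the second tape. Let $r_t$ be the number of items discarded in
block $t$ of the second tape. Let $q_0$ be the number of items discarded on the
first tape, and let $q_{t-1}=j_t-i_t$ for $t\geq2$. The finite control, with one
additional B\"uchi condition, enforces the following.
\begin{itemize}
\item The letters $\$$ alternate, that is, $i_t\leq j_t<i_{t+1}$.
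\item If $r_t>0$ then $q_{t-1}=0$.
\item Infinitely often $i_t=j_t$.
\item The variant supplied in round $i$ is $0$ if $i_t\leq i<j_t$, and $3$ if
$j_t<i<i_{t+1}$. For $i=j_t$ it is $1$ if $r_t=0$, and $2$ otherwise.
\end{itemize}
The guess of a variant is checked in the second half of its round. The first
condition makes the automaton framed.

Counting items gives
$$a_t-q_{t-1}=i_{t+1}-j_t\geq1,\qquad b_t=r_t+(a_t-q_{t-1})+q_t.$$
Thus $q_{t-1}=q_t+d_t+r_t$. As $r_t,q_{t-1}\geq0$ and $r_tq_{t-1}=0$, this means
that $q_{t-1}=\max(0,q_t+d_t)$. By Lemma~\ref{unique}, $q_t=p_t$ for all $t$,
and so $r_t=s_t$. Hence the pair is tame, and $\mathcal{A}$ has read exactly
$\Phi(x,y)$. Conversely, on a tame pair all four conditions are met by following
the matching defined above.

\smallskip
\emph{(2) Some framed automaton accepts the correct pairs that are not tame.}

Since $a_t,b_t\geq1$, we have $p_{t-1}\geq a_t$ iff there is $t'>t$ with
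\begin{equation}\label{cross}
b_t+\cdots+b_{t'}\ \leq\ a_{t+1}+\cdots+a_{t'}.
\end{equation}
The automaton reads blocks alternately until, for a guessed $t$, it has entered
block $t$ of the second tape and block $t+1$ of the first. It then reads items
at the same speed on both tapes, and requires the letters $\$$ to alternate. It
succeeds when the second head finishes some block $t'$ while the first head has
not yet entered block $t'+1$. After that it reads the remaining blocks
alternately. Success implies (\ref{cross}).

Conversely, choose $t<t'$ satisfying (\ref{cross}) with $t'-t$ minimal. For
$t\leq j\leq t'$ put
$$\rho_j=\sum_{i=t}^{j}b_i-\sum_{i=t+1}^{j}a_i,$$
and let $t\leq j<t'$. By minimality, or trivially if $j=t$, we have $\rho_j>0$.
So the first head finishes block $j$ before the second head does. Furthermore
$$0\geq\rho_{t'}=\rho_j-a_{j+1}+
\Big(\sum_{i=j+1}^{t'}b_i-\sum_{i=j+2}^{t'}a_i\Big).$$
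The term in parentheses is positive, by minimality or because it equals
$b_{t'}$. Hence $\rho_j<a_{j+1}$, and the second head finishes block $j$ before
the first head finishes block $j+1$. The letters $\$$ are therefore met in
alternating order, and the automaton succeeds. \qed
\end{proof}

\begin{lemma}\label{upper}
If $R\in\bP^0_n$ for an integer $n\geq2$, then $R^+\in\bP^0_{n+1}$.
\end{lemma}

\begin{proof}
The correct pairs form a $\bP^0_2$ set, in which each condition $p_t>m$ is open.
So the tame pairs form a $\bP^0_2$ set. A finite prefix of $\Phi(x,y)$ is
determined by finitely many blocks and finitely many values $p_t$. Hence the
preimage of an open set under $\Phi$ is $\bS^0_2$ relative to the tame pairs. By
induction, the preimage of a $\bP^0_n$ set is relatively $\bP^0_{n+1}$. \qed
\end{proof}

We start from the alphabets $\{0,1,*\}$ and $\{\#\}$, in which every letter is a
header. Let $R_0$ be the set of pairs whose first word contains infinitely many
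letters $1$, and let $R_{n+1}=R_n^+$. The relation $R_0$ is biframed and
$\bP^0_2$. So each $R_n$ is biframed and $\bP^0_{n+2}$.

For the lower bound we use Duparc's erasers. Let $\Lambda_0=\{0,1\}$ and
$\Lambda_{n+1}=\Lambda_n\cup\{\tla_{n+1}\}$. View $\tau\in\Lambda_{n+1}^\om$ as
a sequence of stack operations: a letter of $\Lambda_n$ is pushed, and
$\tla_{n+1}$ pops one letter. If an empty stack is never popped, let $\er(\tau)$
be the word formed by the letters that are pushed and never popped. Put
$W_0=2^\om$ and $L_0=(0^\star1)^\om$, and
\begin{align*}
W_{n+1}&=\{\tau\mid\er(\tau)\text{ is defined, infinite, and in }W_n\},\\
L_{n+1}&=\{\tau\in W_{n+1}\mid\er(\tau)\in L_n\}.
\end{align*}

\begin{lemma}\label{eraser}
For every $\bP^0_{n+2}$ set $S\subseteq2^\om$ there is a continuous map
$f:2^\om\to W_n$ with $S=f^{-1}(L_n)$.
\end{lemma}

\begin{proof}
This is Duparc's argument \cite{dup}, in the form we need. For $n=0$ it is the
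$\bP^0_2$-completeness of $L_0$.

Let $S\in\bP^0_{n+3}$. It is obtained from open sets $U_i$, or from their
complements, by $n+2$ alternating layers of countable intersections and unions.
Replacing each $U_i$ by the clopen set $\{y\mid y(i)=1\}$ gives a set
$S'\in\bP^0_{n+2}$. We have $S=\gamma^{-1}(S')$, where $\gamma(x)(i)=1$ iff
$x\in U_i$. Put $\gamma_s(x)(i)=1$ iff $[x[s]]\subseteq U_i$. The maps
$\gamma_s$ are continuous and converge pointwise to $\gamma$.

Let $f':2^\om\to W_n$ be the map for $S'$, and let $v_s=f'(\gamma_s(x))[s]$. We
write $f(x)$ in stages $s=1,2,\ldots$ Stage $s$ changes the stack from $v_{s-1}$
to $v_s$, by popping down to their longest common prefix and then pushing the
rest of $v_s$. The map $f$ is continuous. The words $v_s$ converge to
$f'(\gamma(x))$, so $\er(f(x))=f'(\gamma(x))\in W_n$. Thus $f$ is as
required. \qed
\end{proof}

We now code these words by pairs. For $\sigma\in\Lambda_n\cup\{*\}$ and natural
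numbers $m'\leq m$, we define a cell $X_n(\sigma,m',m)$ over the first alphabet
of $R_n$ and a cell $Y_n(m)$ over the second. Put $X_0(\sigma,m',m)=\sigma$ and
$Y_0(m)=\#$. Then put
$$X_{n+1}(\sigma,m',m)=\$\,I^{\,m+2+d(\sigma)},\qquad
Y_{n+1}(m)=\$\,Y_n(m)^{m+2}.$$
Here $d(\tla_{n+1})=1$, $d(*)=0$, and $d(\sigma)=-1$ for $\sigma\in\Lambda_n$.
The variants $0,1,2,3$ of the item $I$ are
$$X_n(*,m',m'),\quad X_n(*,m',m),\quad X_n(\bar\sigma,m',m),\quad X_n(*,m,m),$$
where $\bar\sigma=\sigma$ if $\sigma\in\Lambda_n$, and $\bar\sigma=*$ otherwise.

\begin{lemma}\label{code}
Let $\sigma_1\sigma_2\ldots$ be an $\om$-word over $\Lambda_n\cup\{*\}$ which
becomes a word $\tau\in W_n$ when the letters $*$ are deleted. Let
$m_0\leq m_1\leq\cdots$ be natural numbers such that $m_t$ is at least the
number of letters other than $*$ among $\sigma_1,\ldots,\sigma_t$. Then
$$\Big(\prod_{t\geq1}X_n(\sigma_t,m_{t-1},m_t),\ \prod_{t\geq1}Y_n(m_t)\Big)
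\in R_n\iff\tau\in L_n.$$
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Consider such a pair at level $n+1$. It is correct, and
$d_t=d(\sigma_t)$. The number $H_t=-(d_1+\cdots+d_t)$ is the height of the stack
after $\sigma_1\ldots\sigma_t$. So $0\leq H_t\leq m_t$, and
$$p_t=H_t-\min_{t'\geq t}H_{t'}.$$
In particular $p_0=0$ and $p_{t-1}\leq m_t<a_t$, so the pair is tame.

We have $s_t=\max(0,-p_t-d_t)$. Thus $s_t>0$ iff $d_t=-1$ and $p_t=0$, that is,
iff $\sigma_t$ is pushed and never popped. Let $\sigma'_t=\sigma_t$ in that
case, and $\sigma'_t=*$ otherwise. Block $t$ of the first tape contributes to
the image under $\Phi$, in this order:
\begin{itemize}
\item $p_{t-1}$ pairs of cells $(X_n(*,m_{t-1},m_{t-1}),\,Y_n(m_{t-1}))$;
\item one pair $(X_n(\sigma'_t,m_{t-1},m_t),\,Y_n(m_t))$;
\item finitely many pairs $(X_n(*,m_t,m_t),\,Y_n(m_t))$.
\end{itemize}
The image is therefore a pair of the kind described in the lemma at level $n$,
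for the word $\er(\tau)\in W_n$. By induction it lies in $R_n$ iff
$\er(\tau)\in L_n$, that is, iff $\tau\in L_{n+1}$. \qed
\end{proof}

\begin{theorem}\label{two}
For every integer $n\geq1$, the class $\CRAT_2$ contains a $\bS^0_n$-complete
and a $\bP^0_n$-complete relation.
\end{theorem}

\begin{proof}
Level $1$ is given by (F4). For $n\geq0$, Lemmas~\ref{plus} and~\ref{upper} show
that $R_n$ is a $\bP^0_{n+2}$ member of $\CRAT_2$. Let $S\subseteq 2^\om$ be
$\bP^0_{n+2}$, and let $f$ be given by Lemma~\ref{eraser}. Compose $f$ with the
continuous coding of Lemma~\ref{code}, taking $\sigma_t=\tau(t)$ and $m_t=t$.
This reduces $S$ to $R_n$. Hence $R_n$ is $\bP^0_{n+2}$-complete, and its
complement is $\bS^0_{n+2}$-complete. \qed
\end{proof}

\section{Concluding remarks}

The Borel ranks of arbitrary rational relations have as supremum the ordinal
$\gamma^1_2>\om_1^{\mathrm{CK}}$ \cite{kms,wadge}, whose value depends on the
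axioms of set theory. Theorem~\ref{three} shows that, from three tapes on,
asking for a rational complement removes exactly the non recursive ranks. In
particular there is no analogue of Rabin's collapse for these automata.

The main question left open is whether $\CRAT_2$ contains a relation of infinite
Borel rank. The automata of Section 5 grow with $n$, so that construction does
not reach a limit level. We also do not know whether three tapes suffice in
Theorem~\ref{four}, nor which Borel ranks are reached by context free
$\om$-languages with a context free complement.

\begin{thebibliography}{99}

\bibitem{bu} J.R. B\"uchi, On a decision method in restricted second order
arithmetic, in: Logic, Methodology and Philosophy of Science, Stanford
University Press, 1962, 1--11.

\bibitem{dup} J. Duparc, Wadge hierarchy and Veblen hierarchy, Part I: Borel
sets of finite rank, J. Symbolic Logic 66 (2001), 56--86.

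\bibitem{cf} O. Finkel, Topological properties of omega context-free languages,
Theoret. Comput. Sci. 262 (2001), 669--697.

\bibitem{stacs} O. Finkel, On the accepting power of 2-tape B\"uchi automata,
STACS 2006. arXiv:0712.0165.

\bibitem{mscs} O. Finkel, Borel ranks and Wadge degrees of context free
$\om$-languages, Math. Structures Comput. Sci. 16 (2006). arXiv:0712.1359.

\bibitem{wadge} O. Finkel, Wadge degrees of infinitary rational relations,
Math. Comput. Sci. 2 (2008). arXiv:0804.3266.

\bibitem{high} O. Finkel, Highly undecidable problems for infinite computations,
RAIRO Theor. Inform. Appl. 43 (2009). arXiv:0901.0373.

\bibitem{gn} F. Gire and M. Nivat, Relations rationnelles infinitaires,
Calcolo 21 (1984), 91--125.

\bibitem{kec} A.S. Kechris, Classical Descriptive Set Theory, Springer, 1995.

\bibitem{kms} A.S. Kechris, D. Marker and R.L. Sami, $\Pi^1_1$ Borel sets,
J. Symbolic Logic 54 (1989), 915--920.

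\bibitem{lt} H. Lescow and W. Thomas, Logical specifications of infinite
computations, in: A Decade of Concurrency, LNCS 803, Springer, 1994, 583--621.

\bibitem{mcn} R. McNaughton, Testing and generating infinite sequences by a
finite automaton, Information and Control 9 (1966), 521--530.

\bibitem{min} M. Minsky, Computation: Finite and Infinite Machines,
Prentice-Hall, 1967.

\bibitem{mos} Y.N. Moschovakis, Descriptive Set Theory, North-Holland, 1980.

\bibitem{rab} M.O. Rabin, Weakly definable relations and special automata, in:
Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, 1--23.

\bibitem{ros} A.L. Rosenberg, On multi-head finite automata, IBM J. Res.
Develop. 10 (1966), 388--394.

\bibitem{sel} V.L. Selivanov, Fine hierarchy of regular $\om$-languages,
Theoret. Comput. Sci. 191 (1998), 37--59.

\bibitem{sim} P. Simonnet, Automates et th\'eorie descriptive, Ph.D. thesis,
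Universit\'e Paris 7, 1992.

\bibitem{wad} W. Wadge, Reducibility and Determinateness on the Baire Space,
Ph.D. thesis, University of California, Berkeley, 1983.

\bibitem{wag} K. Wagner, On $\om$-regular sets, Information and Control 43
(1979), 123--177.

\end{thebibliography}
\end{document}
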